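# Stability threshold of defensive alliances in the predator-prey model on complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The six-species predator-prey model with mutation is studied analytically on general networks. Its defensive alliances have been observed in simulations and cluster approximations, and are known to decay in the mean-field limit. We measure the distance of a network from that limit by its discrepancy $\eta$, and prove that the largest mutation rate an alliance can withstand is of order $\eta$. On every large network the alliance breaks up if the mutation rate exceeds $40\eta$, and a rate larger by a logarithmic factor makes the order parameter small from any initial state. Conversely, for every $\eta>0$ there are networks of bounded degree and logarithmic diameter on which the alliance resists a mutation rate proportional to $\eta$ for a time exponential in the system size. The defense comes from a three-site correlation, which is computed exactly at leading order.

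---

Cyclic dominance of the rock-scissors-paper type maintains diversity in bacteria and lizards [1], and in larger food webs it allows groups of species to act collectively [2]. Szabó and Czárán [3] simulated six species on the square lattice and found that three of them expel the others when mutations are rare. Kim *et al.* [4] observed that Watts-Strogatz (WS) rewiring [5] destroys this defensive alliance. They also showed that under global coupling it decays at every nonzero mutation rate, by solving the rate equations for initial states in which allies have equal densities. Han, Park, and Kim [6] obtained reentrant phase diagrams for WS networks and hypercubic lattices, and inferred that the critical mutation rate should vanish in high dimensions. The analytic support for the ordered phase consists of four-site cluster approximations, solved numerically [6,7]. To our knowledge, the alliance has not been proved stable on any network, and it is not known how the threshold vanishes as global coupling is approached.

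In the present study we answer both questions for the model of Refs. [3,4,6]. Each of the $N$ sites of a connected simple network carries a species $s\in\mathbb Z_6$, which preys on $s+1$ and $s+2$. Every site is selected at unit rate. With probability $P$ it mutates into one of its two predators, chosen at random. Otherwise it meets a random neighbor, and if one of the two is a predator of the other, the predator takes both sites. The link $xy$ is thus played at the rate $(1-P)w_{xy}$, where

$$w_{xy}=1/k_x+1/k_y \tag{1}$$

and $k_x$ is the degree of $x$. We write $c=(c_0,\dots,c_5)$ for the densities, $m=\sum_s(-1)^sc_s$ for the order parameter, $\mu=\ln(1/P)$, and $\|\cdot\|$ for the $\ell^1$ norm. The symmetric state $c^{\rm sym}$ has all densities $1/6$, and the even alliance is $c^\circ=(\frac13,0,\frac13,0,\frac13,0)$. Statements about $c^\circ$ carry over to the odd alliance by the symmetry $s\to s+1$.

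The structure of the network enters through its discrepancy

$$\max_{S\cap S'=\emptyset}\ \Bigl|\frac1N\sum_{x\in S,\,y\in S'}w_{xy}-\frac{2|S||S'|}{N^2}\Bigr| , \tag{2}$$

where $S,S'$ are sets of sites and $w_{xy}=0$ for unlinked pairs. It is $O(1/N)$ for global coupling. For large random $k$-regular networks it is at most $2/\sqrt k$ with high probability [8,9]. Our results are the following.

**(I)** *Fix $P>0$. Take any sequence of networks with $N\to\infty$ whose discrepancies have upper limit at most $\eta$, and any initial states. If $P\ge40\eta$, the probability that $\|c(t)-c^\circ\|\le1/10$ for all $t\le1/P$ tends to zero. For all $P$, $\eta$, and $t$,*

$$\limsup_{N\to\infty}\bigl\langle\|c(t)-c^{\rm sym}\|^2\bigr\rangle\le C(1+\mu)\Bigl(\frac{\eta}{P}+e^{-Pt/C}\Bigr) \tag{3}$$

*with an absolute constant $C$. In the stationary state, therefore, $\limsup\langle m^2\rangle\le C(1+\mu)\eta/P$.*

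**(II)** *For every $\delta>0$ there is $a>0$ with the following property. For each $0<\eta\le1$ there are a constant $\kappa>0$ and a sequence of networks with $N\to\infty$, bounded degrees, diameter $O(\ln N)$, and discrepancy at most $\eta$, on which*

$${\rm Prob}\bigl[\,\|c(t)-c^\circ\|\le\delta\ \text{ for all }t\le e^{\kappa N}\bigr]\ge1-e^{-\kappa N} \tag{4}$$

*for every $P\le a\eta$ and every initial state with $\|c(0)-c^\circ\|\le a$.*

Let $P_*(\eta)$ be the supremum of the mutation rates at which some sequence of networks of discrepancy at most $\eta$ keeps $c$ within $1/10$ of $c^\circ$, with high probability, for a time that diverges with $N$. The two results give

$$a\eta\le P_*(\eta)\le40\eta . \tag{5}$$

The case $\eta=0$ of (I) extends the mean-field instability of Ref. [4] to all initial states and excludes sustained oscillations. Below, $C$ denotes constants that may change from line to line.

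We first prove the instability (I). Apply Eq. (2) to the sites of species $s$ and those of its preys, and again to those of its predators. In every configuration the drift of $c_s$ is

$$\dot c_s=2(1-P)c_sr_s+P\Bigl(\frac{c_{s+1}+c_{s+2}}2-c_s\Bigr)+e_s , \tag{6}$$

where $r_s=c_{s+1}+c_{s+2}-c_{s-1}-c_{s-2}$ and $|e_s|$ is at most twice the discrepancy. The densities jump by $1/N$ at a total rate at most $N$, so they differ from the integrated drift by a martingale of variance $O(t/N)$. The trajectories are therefore tight, and every limit is a Lipschitz path that obeys Eq. (6) almost everywhere, with $|e_s(t)|\le2\eta$ [10]. It suffices to prove (I) for each such path. Keliger [11] used the discrepancy in this way to bound mean-field errors over finite times. Here we need control for all times and for small $P$.

Since $r_s+r_{s+3}=0$ and $r_0+r_2+r_4=0$, the first term of Eq. (6) conserves $c_sc_{s+3}$ and $c_0c_2c_4$, as is well known [2,12]. Put $F=c_0c_3+c_1c_4+c_2c_5$ and $H=(1-\sum_sc_s^2)/2\ge(1-\max_sc_s)/2$. Then

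$$\dot F\ge\frac P2(H-5F)-2\eta . \tag{7}$$

If $\|c-c^\circ\|\le1/10$, the odd densities sum to at most $1/20$ and $\max_s c_s<2/5$. Hence $F\le1/50$ and $H\ge3/10$. For $P\ge40\eta$ this gives $\dot F\ge P/20$, which cannot last for a time $1/P$. This proves the first claim.

For Eq. (3), set $L=1+\mu$, $f_0=e^{-5}/12288$, and $\epsilon=\eta L/(f_0P)$. We may assume $\epsilon\le1/8$, since otherwise the bound is trivial. In particular $P\ge40\eta$.

No single species can dominate for long. While $c_s\ge7/8$, both predators of $s$ have $r\ge3/4$, and their total density $c_*\le1/8$ obeys

$$\dot c_*\ge\tfrac32(1-P)c_*+P(\tfrac78-c_*)-4\eta\ge c_*+P/4 .$$

After a time $L$ we would have $c_*+P/4\ge e/4$, which is impossible. Every interval of length $L$ thus contains an instant with $\max_sc_s\le7/8$. As $|\dot c_s|\le3$, we have $H\ge1/32$ during the next $1/48$ units of time. So $\int H\,dt\ge1/1536$ over every interval of length $2L$.

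Because $PL\le1$, an interval of length $2/P$ contains at least $1/(2PL)$ disjoint intervals of length $2L$. Integrating Eq. (7), we obtain for $t\ge2/P$

$$F(t)\ge\frac P2\cdot\frac{e^{-5}}{2PL}\cdot\frac1{1536}-\frac\eta P\ge\frac{f_0}L . \tag{8}$$

Thus $\eta\le\epsilon PF$. Any three consecutive species contain one member of each neutral pair, so $F\le c_s+c_{s+1}+c_{s+2}$. The network error can now be absorbed into the mutation term:

$$\dot c_s\ge2(1-P)c_sr_s+P\bigl[(\tfrac12-2\epsilon)(c_{s+1}+c_{s+2})-(1+2\epsilon)c_s\bigr]. \tag{9}$$

Equation (9) implies $\dot c_s\ge Pf_0/(4L)-2c_s$, so $c_s\ge Pf_0/(10L)$ from the time $t_1=2/P+1$ on. The Volterra function $V=-\sum_s\ln(6c_s)$ [12] then satisfies $V(t_1)\le CL$ and

$$\dot V\le-\tfrac12PD+36\epsilon P,\qquad D=\sum_s\frac{c_{s+1}+c_{s+2}}{2c_s}-6 . \tag{10}$$

We can write $D=\frac12\sum(e^\xi-1-\xi)$, where $\xi=\ln(c_{\rm prey}/c_{\rm predator})$ runs over the twelve interacting pairs. Let $\Theta=\ln(\max_sc_s/\min_sc_s)$. Any two species are at most two steps apart in the food web, so some pair has $|\xi|\ge\Theta/2$. From $e^\xi-1-\xi\ge\frac13\min(\xi^2,|\xi|)$ we get $D\ge\min(\Theta^2,\Theta)/24$.

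On the other hand, $V/6$ is the logarithm of the ratio of the arithmetic and geometric means of the $c_s$. It is at most $\Theta$, and at most $\Theta^2/8$ by Hoeffding's lemma. Hence $D\ge V/144$, and $V(t)\le CLe^{-P(t-t_1)/288}+C\epsilon$. Pinsker's inequality gives $V\ge3\|c-c^{\rm sym}\|^2\ge3m^2$. For $t\le t_1\le3/P$ the bound (3) is trivial, and (I) follows.

We next identify a local structure that defends the alliance. The invader 1 eats species 2 and is eaten by species 0. When species 3 and 5 are absent, a link $xy$ produces invaders at a rate proportional to

$$q_{xy}=I_1(x)\,[I_2(y)-I_0(y)]+(x\leftrightarrow y), \tag{11}$$

where $I_s$ is the indicator of species $s$. In an uncorrelated alliance $\langle q_{xy}\rangle=0$, so any defense must come from correlations.

Consider a path $x$–$y$–$z$ in contact with a reservoir of densities

$$\pi_0=\pi_2=\frac1Z,\qquad\pi_1=\frac\beta Z,\qquad\pi_4=\frac{1+\beta}Z,\qquad Z=3+2\beta . \tag{12}$$

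The reservoir is balanced: for each of the four species, the preys and the predators have equal total density. Let $\mathcal L_x$ be the generator that replaces the species at $x$ by a predator $p$ at the rate $Z\pi_p$. By balance, it leaves $\pi$ invariant. Let $\mathcal B_{xy}$ play the link $xy$ at the rate $Z$. We give the two links strengths $u$ and $v$, and keep the total contact rates of the three sites equal. The generator is then

$$\mathcal L+u\mathcal D_{xy}+v\mathcal D_{yz}, \tag{13}$$

with $\mathcal L=\mathcal L_x+\mathcal L_y+\mathcal L_z$ and $\mathcal D_{xy}=\mathcal B_{xy}-\mathcal L_x-\mathcal L_y$. Its zero eigenvalue is simple at $u=v=\beta=0$, so the stationary law is analytic near that point. We shall show that

$$\langle q_{xy}\rangle=-\frac{932}{5187}\,\pi_1uv^2\,\bigl[1+O(u+v+\beta)\bigr]. \tag{14}$$

Let $\Pi$ be the product law. Let $\Delta_{xy}$ be the law in which $x$ and $y$ share one species drawn from $\pi$ while $z$ is drawn independently, and let $\Delta$ be the law in which all three share one species. Write $[pps]$ for $Z\sum\pi_p\pi_s\delta_{(p,p,s)}$, summed over the pairs in which $p$ preys on $s$, and likewise for other words. Balance says that $[ppp]=[sss]$. Listing the transitions, and omitting the independent site $z$ in the first line, we find

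$$\begin{aligned}
\Pi\mathcal B_{xy}&=2[pp]-[ps]-[sp]=-\Delta_{xy}(\mathcal L_x+\mathcal L_y),\\
\Delta_{xy}\mathcal B_{yz}+\Delta_{yz}\mathcal B_{xy}&=2[ppp]-[ssp]-[pss]=-\Delta(\mathcal L_x+\mathcal L_z).
\end{aligned} \tag{15}$$

Since $\Delta_{xy}\mathcal B_{xy}=0$, the first identity shows that the stationary law at $v=0$ is exactly $(1-u)\Pi+u\Delta_{xy}$. This is a two-particle analogue of the stationary measures of the inclusion process [13]. It follows that $\langle q_{xy}\rangle$ vanishes at $v=0$ and, by the mirror-image solution, at $u=0$. It also vanishes at $\beta=0$.

Moreover, $\mathcal D_{yz}$ applied to a function of $x,y$ averages to zero when $z$ is drawn independently from $\pi$. The part of the stationary law that is linear in $v$ therefore has an $xy$ marginal annihilated by the two-site generator. This marginal has zero mass, so it vanishes. Thus $\langle q_{xy}\rangle$ is divisible by $\beta uv^2$, and only the leading coefficient remains to be found.

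Expand the stationary law as $\sum u^jv^l\rho_{jl}$, and write $\langle\cdots\rangle_{jl}$ for integration against $\rho_{jl}$. We know that $\rho_{10}=\Delta_{xy}-\Pi$, $\rho_{01}=\Delta_{yz}-\Pi$, and $\rho_{02}=0$. Stationarity and Eq. (15) give

$$\begin{aligned}
\rho_{11}\mathcal L&=-\rho_{10}\mathcal D_{yz}-\rho_{01}\mathcal D_{xy}=\Delta(\mathcal L_x+\mathcal L_z)-\Delta_{xy}\mathcal L_x-\Delta_{yz}\mathcal L_z,\\
\rho_{12}\mathcal L&=-\rho_{11}\mathcal D_{yz}.
\end{aligned} \tag{16}$$

Let $f,f',g,h$ be single-site eigenfunctions, $\mathcal L_xf_x=-\lambda_ff_x$, and let $E$ denote the average over $\pi$. The first line shows that $\rho_{11}$ has zero $yz$ marginal, and that for nonconstant $f$ and $h$

$$\langle f_xg_yh_z\rangle_{11}=\Bigl(1-\frac{\lambda_g}{\lambda_f+\lambda_g+\lambda_h}\Bigr)E[fgh]. \tag{17}$$

Now expand $\mathcal D_{yz}f'_y=\sum_{g,h}C^{f'}_{gh}\,g_yh_z$. Only nonconstant $h$ occur, and the sum equals $\lambda_{f'}f'$ when $y$ and $z$ carry the same species. By the second line of Eq. (16), $\langle f_xf'_y\rangle_{12}$ is zero if either function is constant. Otherwise

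$$\begin{aligned}
(\lambda_f+\lambda_{f'})\langle f_xf'_y\rangle_{12}&=\lambda_{f'}E[ff']-T(f,f'),\\
T(f,f')&=\sum_{g,h}\frac{\lambda_g\,C^{f'}_{gh}\,E[fgh]}{\lambda_f+\lambda_g+\lambda_h}.
\end{aligned} \tag{18}$$

Define $S(f,f')=[T(f,f')+T(f',f)]/(\lambda_f+\lambda_{f'})$, and extend it to a symmetric bilinear form that vanishes on constants. Since $I_1$ and $I_2-I_0$ have zero covariance under $\pi$, symmetrizing Eq. (18) yields

$$\langle q_{xy}\rangle_{12}=-S(I_1,\,I_2-I_0). \tag{19}$$

One eigenfunction is $\phi=I_1-\beta I_0$, with $\lambda_\phi=1+\beta$. The other three, $1,\psi,\bar\psi$, span the functions that do not distinguish species 1 from 2. At $\beta=0$, $\psi$ takes the values $1,1,\omega,\omega^2$ on the species $1,2,0,4$, where $\omega=e^{2\pi i/3}$. Its rate is $\lambda_\psi=\lambda\equiv1-\omega=(3-i\sqrt3)/2$. With $I_{12}=I_1+I_2$, the rules of the game read

$$\begin{aligned}
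\mathcal B_{yz}I_1(y)&=Z\,[I_2(y)I_1(z)-I_1(y)I_0(z)],\\
\mathcal B_{yz}I_0(y)&=Z\,[I_{12}(y)I_0(z)-I_0(y)I_4(z)],\\
\mathcal B_{yz}I_4(y)&=Z\,[I_0(y)I_4(z)-I_4(y)I_2(z)].
\end{aligned}$$

Substitute $I_1=\phi+\beta I_0$ and $I_2=I_{12}-I_1$. Up to $O(\beta)$ we have $3I_{12}=1+\psi+\bar\psi$, $3I_0=1+\bar\omega\psi+\omega\bar\psi$, and $3I_4=1+\omega\psi+\bar\omega\bar\psi$. Dropping the terms with a constant factor, which do not enter $T$, we get

$$\begin{aligned}
\mathcal D_{yz}\psi_y&\simeq-i\sqrt3\,\bar\psi_y\bar\psi_z-\bar\lambda\,(\omega\psi+\bar\omega\bar\psi)_y\,\phi_z,\\
\mathcal D_{yz}\phi_y&\simeq(\psi+\bar\psi-3\phi)_y\,\phi_z-\phi_y\,(\bar\omega\psi+\omega\bar\psi)_z+i\sqrt3\,\pi_1(\bar\omega\psi+\omega\bar\psi)_y(\psi-\bar\psi)_z .
\end{aligned} \tag{20}$$

The coefficients have errors $O(\beta)$, except that the $\phi$-free terms of the second line have errors $O(\beta^2)$.

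For any function $h$ we have $E[\phi h]=\pi_1[h(1)-h(0)]$. At leading order, therefore, $E[\phi^3]=E[\phi^2\psi]=\pi_1$, $E[\phi\psi^2]=\bar\lambda\pi_1$, and $E[\phi\psi\bar\psi]=0$, while $E[\psi^3]=1$ and $E[\psi^2\bar\psi]=0$. Equation (18) now gives, up to $O(\beta)$,

$$\begin{aligned}
T(\phi,\phi)/\pi_1&=2\,{\rm Re}\,\frac{\lambda-\bar\omega}{2+\lambda}-1=\frac1{13},\\
T(\phi,\psi)/\pi_1&=-\frac{3i\sqrt3}{1+2\bar\lambda}-2\bar\lambda\,{\rm Re}\,\frac{i\sqrt3}{2+\lambda}=-\frac{9+12i\sqrt3}{19}+\frac{9+3i\sqrt3}{26},\\
T(\psi,\phi)/\pi_1&=\frac{3+i\sqrt3}{1+2\lambda}-\frac3{2+\lambda}+\frac\lambda3=\frac{9+7i\sqrt3}{19}-\frac{21+3i\sqrt3}{26}+\frac{3-i\sqrt3}6 .
\end{aligned} \tag{21}$$

At $\beta=0$ we also find $T(\psi,\psi)=0$ and $T(\psi,\bar\psi)=-T(\bar\psi,\psi)=i/\sqrt3$. The whole form $S$ is thus $O(\beta)$. In Eq. (19) we may consequently replace $I_1$ by $\phi$, and $I_2-I_0$ by $(\bar\lambda\psi+\lambda\bar\psi)/3-\phi$. Using $\bar\lambda/(1+\lambda)=(3+2i\sqrt3)/7$, we arrive at

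$$\lim_{\beta\to0}\frac{S(I_1,I_2-I_0)}{\pi_1}=\frac23\,{\rm Re}\Bigl[\frac{3+2i\sqrt3}7\Bigl(\frac1{26}-\frac{49i\sqrt3}{114}\Bigr)\Bigr]-\frac1{13}=\frac1{91}+\frac{14}{57}-\frac1{13}=\frac{932}{5187}.$$

This proves Eq. (14). *At equal contact rates a single link is exactly neutral to invaders, whereas two adjacent weak links remove them.*

The reservoir can be supplied by ordinary links. Define a *motif* as a path $x$–$y$–$z$ with degrees $2k,k,2k$, whose remaining $5k-4$ links end at distinct hubs, together with $\ell_0$ free hubs that are not attached to the path. There are $\ell=5k-4+\ell_0$ hubs in all. They will be given very large degree, so Eq. (1) assigns the rate $3/(2k)$ to the links of the path and the rates $1/(2k)$ or $1/k$ to the links to hubs.

Let $G(c)$ be the generator in which these links are played and each hub is replaced by a predator $p$ at the rate $Rc_p$. For $k\ge3$ every site of the path has a hub. Under $G^\circ=G(c^\circ)$, the state with species 0 everywhere can then be reached from any state. Hence $G^\circ$ has a unique stationary law $\rho^\circ$, and its other eigenvalues have negative real parts. By the symmetry $s\to s+2$, all one-site marginals of $\rho^\circ$ equal $c^\circ$. In the stationary state of $G(\pi)$, define $J$ by

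$$\sum_{\rm links}w\,\langle q\rangle=J\pi_1+O(\beta^2). \tag{22}$$

To find the sign of $J$, split $G(\pi)=RG_1+G_0$ into reservoir moves and link moves. Let $\mathcal E$ be the projection that redraws all hubs independently from $\pi$. Then $G_1\mathcal E=\mathcal EG_1=0$, and $G_1$ is invertible on the kernel of $\mathcal E$. Write the stationary law as $\rho_0+\rho_1/R$, with $\rho_0\mathcal E=\rho_0$ and $\rho_1\mathcal E=0$. Stationarity becomes $\rho_1G_1+(\rho_0+\rho_1/R)G_0=0$. At $1/R=0$ this implies $\rho_0G_0\mathcal E=0$, which determines the normalized $\rho_0$, and then $\rho_1$, uniquely. The linear system is thus nonsingular, and its solution is jointly analytic in $1/R$ and $\beta$.

At $1/R=0$ the hubs are independent of the path, so their links contribute only $O(\beta^2)$ to Eq. (22). Each site of the path has the same total contact rate $1+1/k$. Up to a change of time unit, the path obeys Eq. (13) with $u=v=3/(2k+2)$. Therefore

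$$\lim_{R\to\infty}J=-\frac3k\cdot\frac{932}{5187}\Bigl(\frac3{2k+2}\Bigr)^3\bigl[1+O(1/k)\bigr].$$

We fix $k$, and then an integer $R\ge3$, so large that $J<0$. The number $\ell_0$ does not affect $J$ and will be fixed below.

We finally assemble the network and prove (II). We use two standard facts. For each even $d\ge4$ there are simple $d$-regular graphs of every large size whose nontrivial adjacency eigenvalues have modulus at most $2\sqrt d$ [8]. On such an expander the diameter is logarithmic, and the mixing lemma holds [9]: for functions $f,g$ with values in $[0,1]$, the average of $f(\nu)g(\nu')$ over ordered adjacent pairs differs from the product of the two averages by at most $2/\sqrt d$.

Take $n$ motifs and a bulk of $n$ groups of $M$ sites each, and put $\theta=1/M$. Let $d$ be a multiple of $2(R-1)$, and let $M\ge(R-1)(\ell+1)$. The links are added as follows: (1) The bulk sites are joined by an expander of degree $d[M/(R-1)-\ell]$. (2) For every ordered adjacent pair $\nu,\nu'$ of a $d$-regular expander on $\{1,\dots,n\}$, each hub of motif $\nu$ is joined to each site of group $\nu'$.

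Bulk sites then have degree $dM/(R-1)$, and hubs have degree $dM$ or $dM+1$. The network is simple and connected, its degrees do not depend on $n$, and its diameter is $O(\ln N)$. The links that are not inside the bulk have total weight $O(\theta N)$, so the mixing lemma bounds the discrepancy by $C\theta+4/\sqrt d$.

From now on $c$ denotes the densities in the bulk, which differ from those of the whole network by $O(\theta)$. Let $\rho$ be the empirical distribution of the motif states, and $\rho^h$ its marginal at the hub $h$. A link between a hub and the bulk has $w=[1+O(1/d)]R/(dM)$. Apply the mixing lemma to the bulk, and also to the second expander, with $f$ the indicator of a motif state and $g$ the fraction of a species in a group. The drifts are

$$\begin{aligned}
\dot c_s&=2[1-(R-1)\ell\theta]\,c_sr_s+\theta\,b_s(c,\rho),\qquad\dot\rho=\rho\,G(c),\\
b_s&=R\sum_h\bigl[\rho^h_s(c_{s+1}+c_{s+2})-c_s(\rho^h_{s-1}+\rho^h_{s-2})\bigr],
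\end{aligned} \tag{23}$$

up to errors of at most $C(P+d^{-1/2})$, with $C$ depending only on the motif. This error bound holds in every configuration, so no closure approximation is involved.

The point $(c^\circ,\rho^\circ)$ is a fixed point of Eq. (23). Put $X=c-c^\circ$, and use as coordinates $c_1,c_3,c_5$ and

$$\zeta=(c_2-c_5)+\omega(c_0-c_3)+\omega^2(c_4-c_1).$$

Let $A$ be the linearization of $2c_sr_s$ at $c^\circ$. On the even plane $c_1=c_3=c_5=0$, it multiplies $\zeta$ by $i\Omega$, with $\Omega=2/\sqrt3$. Its kernel, $\zeta=0$, is spanned by the tangent to the curve (12) and the two images of that tangent under $s\to s+2$.

The linear response of the motifs is the linear map $\Lambda$, with values in the measures of zero mass, that solves

$$\Lambda(AX)=(\Lambda X)G^\circ+\rho^\circ[G(c)-G^\circ]. \tag{24}$$

It exists and is unique, because $A$ has imaginary spectrum while $G^\circ$ is stable on measures of zero mass. On the kernel of $A$, it is the derivative of the stationary law. On the even plane, it is a forced oscillation supported on states with even species only. Let $BX$ be the linear part of $b(c^\circ+X,\rho^\circ+\Lambda X)$. We claim that

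$$(BX)_s=Jc_s\quad(s\text{ odd}),\qquad\zeta(BX)=-\Gamma\zeta+O(c_1+c_3+c_5), \tag{25}$$

with ${\rm Re}\,\Gamma>0$ when $\ell_0$ is large.

For the first relation, the mean number of invaders in a stationary motif with reservoir $\pi$ is constant. This gives $R\sum_h(\rho^h_1\pi_0-\pi_1\rho^h_2)=\sum w\langle q\rangle$. Since $\pi_0=\pi_2$ and $\rho^h_0-\rho^h_2=O(\beta)$, we find $b_1=J\pi_1+O(\beta^2)$, while $b_3=b_5=0$. The other two directions of the kernel follow by symmetry, and on the even plane both sides vanish.

For the second relation, $B$ commutes with the threefold rotation of the even plane, so it acts there as a complex number $-\Gamma$. The free hubs contribute additively to $\Gamma$. The amplitude $\zeta_h$ of a free hub obeys $i\Omega\zeta_h=R(\bar\lambda\zeta-\lambda\zeta_h)/3$, and the hub adds $R(\bar\lambda\zeta_h-\lambda\zeta)/3$ to $\zeta(BX)$. Multiply the first expression by $\bar\zeta_h$ and the second by $\bar\zeta$, and add the real parts. The hub is seen to add $(R/2)|1-\zeta_h/\zeta|^2$ to ${\rm Re}\,\Gamma$. This is positive, because $\zeta_h=\zeta$ only for $R=2$. We fix $\ell_0$ so large that ${\rm Re}\,\Gamma>0$. The damping of cyclic oscillations by unequal contact rates is an idea of Masuda and Konno [14].

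The restoring force in Eq. (23) is only of order $\theta$, whereas the nonlinear terms are of order one. To obtain a basin that does not shrink with $\theta$, we use a quantity conserved by the flow $c_sr_s$,

$$U=-\ln(27c_0c_2c_4)-9F+KF^2 .$$

With $\sigma=c_1+c_3+c_5$, its expansion on the simplex is

$$U=3|\zeta|^2+\Bigl(6+\frac K9\Bigr)\sigma^2-\frac92\,(c_1^2+c_3^2+c_5^2)+O(\|X\|^3). \tag{26}$$

The odd densities are nonnegative, so their quadratic terms add up to at least $K\sigma^2/9$, and $U$ is comparable to $\|X\|^2$ near $c^\circ$. By Eq. (25), the derivative of $U$ along $BX$ is at most

$$-6\,{\rm Re}\,\Gamma\,|\zeta|^2+C|\zeta|\sigma-\tfrac29|J|K\sigma^2+O(\|X\|^3),$$

with $C$ independent of $K$. We fix $K$ so large that this is at most $-\gamma\|X\|^2$ near $c^\circ$, for some $\gamma>0$.

Now let $Y=\rho-\rho^\circ-\Lambda X$, which is bounded. Equations (23) and (24) give $b=BX+O(\|X\|^2+\|Y\|)$ and

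$$\dot Y=YG^\circ+O\bigl((\|X\|+\theta)(\|X\|+\|Y\|)\bigr).$$

Choose a positive quadratic form $Q$ on the measures of zero mass whose derivative along $YG^\circ$ is at most $-\|Y\|^2$. Along Eq. (23), the function $W=U+\theta K'Q(Y)$ obeys

$$\dot W/\theta\le-\gamma\|X\|^2+C\|X\|(\|X\|^2+\|Y\|)-K'\|Y\|^2+CK'(\|X\|+\theta)(\|X\|+\|Y\|)\|Y\|.$$

Taking $K'$ large, and then a radius $\delta_0$ small, we obtain for all sufficiently small $\theta$

$$\dot W\le-\tfrac12\gamma\theta\|X\|^2\qquad\text{when }\|X\|\le\delta_0 . \tag{27}$$

All of these constants depend only on the motif.

We return to the stochastic dynamics. Given $\delta$, choose $W_0>0$ so that $U\le3W_0$ and $\|X\|\le\delta_0$ imply $\|X\|\le\min(\delta_0,\delta)/2$. There is $\theta_0(\delta)>0$ such that for $\theta\le\theta_0$ we have $0\le W-U\le W_0/2$, and the bulk densities are within $\delta/2$ of the total densities. If $a$ and $\theta_0$ are small enough, the initial states in (II) have $\|X\|\le\delta_0$ and $W\le W_0$.

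In the shell $W_0\le W\le2W_0$, Eq. (27) gives $\dot W\le-\gamma'\theta$, where $\gamma'>0$ depends only on $\delta$. The exact drift of $W$ in the shell is therefore at most

$$-\gamma'\theta+C(P+d^{-1/2})+O(1/N)\le-\gamma'\theta/2 \tag{28}$$

provided that $P\le\gamma'\theta/(4C)$ and that $d$, and then $N$, are large.

An update changes $W$ by $O(1/N)$, and updates occur at the rate $N$. For small $\kappa'>0$, the function $e^{\kappa'NW}$ thus has nonpositive drift in the shell, and drift at most $CNe^{\kappa'NW_0}$ below it. Let $\tau$ be the first time at which $W>2W_0$. Since the steps are small, the process cannot leave the ball $\|X\|\le\delta_0$ before $\tau$. Dynkin's formula gives

$${\rm Prob}[\tau\le t]\le(1+CNt)\,e^{-\kappa'NW_0}, \tag{29}$$

which implies Eq. (4) with $\kappa=\kappa'W_0/3$ for large $N$.

Given $\eta$, we take the largest $\theta=1/M\le\theta_0$ for which the term $C\theta$ in the discrepancy is at most $\eta/2$. We then take $d$ large enough for Eq. (28) and for $4/\sqrt d\le\eta/2$. Since $\theta/\eta$ is bounded below by a constant that depends only on $\delta$, all $P\le a\eta$ are covered when $a$ is small. This proves (II).

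For $\delta<1$ and fixed $0<P\le a\eta$, the symmetry is broken permanently on an infinite network. Root each finite network at a random site. Because the degrees are bounded, a subsequence of these networks, with their initial states, converges locally to a random infinite network [15]. Influence spreads at a bounded speed, so the parity $(-1)^s$ at the root has mean $\lim_N\langle m(t)\rangle\ge1-\delta$ at every time. By Fatou's lemma, in some realization the time average of the mean parity has upper limit at least $1-\delta$. Limits of time-averaged laws are stationary [16]. This realization therefore has a stationary state that favors even species at the root, and the shift $s\to s+1$ gives a second one that favors odd species.

In summary, we have determined, up to a constant factor, the largest mutation rate that a defensive alliance can withstand on networks of given discrepancy. The mean-field instability extends to every network with $40\eta\le P$. For every $\eta>0$, however, there are networks of bounded degree and short path length on which the alliance is stable at a mutation rate proportional to $\eta$. Paths of three sites remove the invaders, and hubs damp the oscillation among the allies. The constants have not been optimized, and the networks in (II) are constructed for the purpose. The result concerns the lifetime of the alliances, and does not give their weight in the stationary law at finite $N$. Proofs of order on the square lattice and on WS networks, and of the discontinuous transition seen in Refs. [4,6], remain open.

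---

[1] B. Kerr, M. A. Riley, M. W. Feldman, and B. J. M. Bohannan, Nature **418**, 171 (2002); B. Sinervo and C. M. Lively, Nature **380**, 240 (1996).

[2] G. Szabó and G. Fáth, Phys. Rep. **446**, 97 (2007); A. Szolnoki *et al.*, J. R. Soc. Interface **11**, 20140735 (2014).

[3] G. Szabó and T. Czárán, Phys. Rev. E **64**, 042902 (2001), cond-mat/0103625.

[4] B. J. Kim, J. Liu, J. Um, and S.-I. Lee, Phys. Rev. E **72**, 041906 (2005), cond-mat/0510163.

[5] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[6] S.-G. Han, S.-C. Park, and B. J. Kim, Phys. Rev. E **79**, 066114 (2009), arXiv:0807.1764.

[7] M. Perc, A. Szolnoki, and G. Szabó, Phys. Rev. E **75**, 052102 (2007).

[8] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).

[9] S. Hoory, N. Linial, and A. Wigderson, Bull. Amer. Math. Soc. **43**, 439 (2006).

[10] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, New York, 1986).

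[11] D. Keliger, *Markov processes on quasi-random graphs*, arXiv:2105.13446.

[12] J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, Cambridge, 1998).

[13] S. Grosskinsky, F. Redig, and K. Vafayi, J. Stat. Phys. **142**, 952 (2011).

[14] N. Masuda and N. Konno, Phys. Rev. E **74**, 066102 (2006), cond-mat/0603114.

[15] I. Benjamini and O. Schramm, Electron. J. Probab. **6**, no. 23 (2001).

[16] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985), Chap. I.
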